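\documentclass[aps,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Rotating Horizon Thermodynamics without an Ansatz\\ and the Sign of the Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizon first law $\delta E=T\delta S+\Omega\delta J-\sigma\delta A$ is known for a Kerr-like ansatz with one free radial function.
We extend it, with an exact formula for the surface tension $\sigma$, to every stationary axisymmetric non-extremal horizon of spherical topology with $\Omega^2A<4\pi$.
If the weak energy condition holds and a canonical family of radial light rays escapes without refocusing, the horizon Komar mass is at most $E$, with equality for Kerr at every spin.
We then consider black holes surrounded by electromagnetic fields, massless scalars, dust discs, or any other circular matter with traceless meridional stress.
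With no assumption on light rays or on the strength of the sources, we prove that the null energy condition implies the sharp bound $4TS|\Omega|\le\tau^{-5/2}$, where $\tau$ is the golden ratio.
It also implies $\sigma\le0$ for $\Omega^2A\le2\pi/\tau^2$, that is, up to $J/E^2\approx0.786$, with equality only for Kerr.
\end{abstract}

\maketitle

\section{Introduction}

In {\em horizon thermodynamics} \cite{Pad} one component of the Einstein equations, evaluated on a black hole horizon, is read as a relation between thermodynamic variables. Its early extensions beyond spherical symmetry \cite{KSP,CP} allowed only a single variation, a displacement of the horizon.

Hansen, Kubiz\v n\'ak and Mann \cite{HKM} removed this restriction for the metrics \cite{GG}
\be\label{ansatz}
ds^2=-\frac{\Delta}{\Sigma}\bigl[dt-a(1-x^2)d\varphi\bigr]^2+\frac{\Sigma\,dr^2}{\Delta}+\frac{\Sigma\,dx^2}{1-x^2}
+\frac{1-x^2}{\Sigma}\bigl[a\,dt-(r^2+a^2)d\varphi\bigr]^2 ,
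\ee
where $\Sigma=r^2+a^2x^2$ and $\Delta(r)$ is arbitrary. At the horizon $r=r_+$ they found a {\em Horizon Equation of State} (HES) and a cohomogeneity two {\em Horizon First Law} (HFL),
\be\label{HKM}
T=T_0+4\sigma\,,\qquad \delta E=T\delta S+\Omega\,\delta J-\sigma\delta A\,.
\ee
Here $T$, $\Omega$ and $A=4S$ are the temperature, angular velocity and area of the horizon,
\be\label{EJ}
E=\frac{r_+^2+a^2}{2r_+}\,,\qquad J=Ea\,,\qquad T_0=\frac{r_+^2-a^2}{4\pi r_+(r_+^2+a^2)}
\ee
are the mass, angular momentum and temperature of the Kerr black hole with the same $A$ and $\Omega$, and
\be\label{sigmaold}
\sigma=\frac{\Sigma^2\,T^r{}_r}{2r(r^2+a^2)}\Big|_{r_+}
\ee
is the {\em surface tension}. They stressed that the derivation depends on the ansatz, which few solutions with matter obey.

Later work has treated a cosmological constant and further black holes \cite{CGT,CZ}, enlarged the allowed variations \cite{HKM2,Ahn}, obtained horizon-averaged Smarr relations \cite{FS}, and introduced a shear work term \cite{Campos}. The rotating case is again worked out there for Kerr-like metrics or for particular solutions. First laws for general horizons exist as well \cite{ABL,Torres}, but they assign the horizon a Kerr or an effective temperature rather than the one measured at infinity.

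This leaves two questions: i) what replaces \eqref{sigmaold} for a general rotating black hole, and ii) do the energy conditions fix the sign of $\sigma$? The second asks whether matter can make a black hole hotter than Kerr at the same $A$ and $\Omega$. Matter is known to cool static spherical \cite{Visser} and static axisymmetric \cite{GH} black holes, and a corotating moon cools a Kerr black hole at first order \cite{GLT}. The inequality between area and angular momentum \cite{HAC,JRD} is nonlinear, but it does not involve $T$ and is saturated only at extremality. We know of no nonlinear temperature bound for generally distorted black holes that is saturated by rotating non-extremal Kerr.

The aim of this paper is to answer the first question, and to answer the second for a large class of matter. We show that \eqref{HKM} holds without an ansatz, with $\sigma$ given by Eq.~\eqref{sigma} below. Under the weak energy condition, and provided certain light rays escape without refocusing, this formula gives
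\be\label{resA}
2TS+2\Omega J_H\le E\,,
\ee
where $J_H$ is the Komar angular momentum of the horizon. Our main result needs no assumption on light rays. For matter whose meridional stress is traceless and which obeys the null energy condition, we prove
\begin{align}
4TS|\Omega|&\le\tau^{-5/2}\,,\qquad \tau=\tfrac12(1+\sqrt5)\,,\label{resB}\\
\sigma&\le0\quad\mbox{whenever}\quad \Omega^2A\le2\pi/\tau^2\,.\label{resC}
\end{align}
All three inequalities are attained by Kerr black holes.

The plan is as follows. Sec.~\ref{sec2} contains the general horizon equations and Sec.~\ref{sec3} the bound \eqref{resA}. In Sec.~\ref{sec4} we prove \eqref{resB} and \eqref{resC} and apply them to criticality. We summarize in Sec.~\ref{sec5}. Apps.~\ref{appA} and \ref{appB} supply two calculations, and App.~\ref{appC} settles the case $\sigma=0$. We work in four-dimensional Einstein gravity, set $G=\hbar=1$, and orient $\varphi$ so that $\Omega\ge0$.

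\section{General rotating horizon thermodynamics}\label{sec2}

Consider a spacetime with commuting Killing vectors $\partial_t$ and $\partial_\varphi$. Let it have a future Killing horizon of spherical topology, generated by $\chi=\partial_t+\Omega\partial_\varphi$, with constant surface gravity $\kappa=2\pi T>0$ and area $A=4\pi R^2$. Assuming $\Omega R<1$, we {\em define}
\be\label{ra}
a=\Omega R^2\,,\qquad r_+=\sqrt{R^2-a^2}\,,
\ee
and then $E$, $J$, $T_0$ by \eqref{EJ}. For the metric \eqref{ansatz} these are the original quantities.

\subsection{Radial Einstein equation}

Near the horizon $y=0$ we use Gaussian null coordinates, in which $\chi=\partial_v$ and
\be\label{GNC}
ds^2=2\,dv\,dy-\bigl[2\kappa y+O(y^2)\bigr]dv^2+4y\,w_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B\,.
\ee
On the horizon, any smooth axisymmetric $\gamma$ can be written as
\be\label{gamma}
\gamma=R^2\Bigl(\frac{dx^2}{f}+f\,d\varphi^2\Bigr)\,,\qquad f(\pm1)=0\,,\quad f'(\pm1)=\mp2\,,
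\ee
with Gaussian curvature $K=-f''/(2R^2)$. We denote the area average by $\av{\cdot}=\frac12\int_{-1}^1(\cdot)\,dx$ and put
\be
\Sigma=r_+^2+a^2x^2\,,\qquad I=\av{R^2/\Sigma}=\frac{R^2}{ar_+}\arctan\frac a{r_+}\,.
\ee
The Komar angular momentum and mass of the horizon are $J_H=\frac12R^2\av{w_\varphi}$ and $M_H=2TS+2\Omega J_H$.

The radial pressure is $P=T^y{}_y|_{y=0}$, or invariantly $T^\mu{}_\nu\chi^\nu=P\chi^\mu$. The weak energy condition, applied to timelike vectors approaching $\chi$, gives $P\le0$. The Ricci tensor of \eqref{GNC} at $y=0$ obeys the standard relation \cite{MI,HIW}
\be
R_{AB}=K\gamma_{AB}+2D_{(A}w_{B)}-2w_Aw_B-\kappa\,\partial_y\gamma_{AB}\,,
\ee
where $D$ is the connection of $\gamma$. Since $G^y{}_y=-\frac12\gamma^{AB}R_{AB}$ there, the radial Einstein equation reads
\be\label{radial0}
\kappa\,\partial_y\ln\sqrt{\gamma}=K+D^Aw_A-|w|^2+8\pi P\,.
\ee

\subsection{Radial rays}

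In the metric \eqref{ansatz} the radial direction is a {\em twisting} null congruence, and we need its analogue in general. Consider past-directed affinely parametrized null geodesics leaving the horizon, invariant under both symmetries, whose tangent $k$ satisfies
\be\label{rays}
k\cdot\partial_t=1\,,\qquad k\cdot\partial_\varphi=-a(1-x^2)\,,\qquad\mbox{hence}\qquad \epsilon\equiv k\cdot\chi=\Sigma/R^2\,.
\ee
Here $x$ labels the starting point. On the horizon
\be\label{k}
k=\epsilon\bigl(\partial_y+\alpha^A\partial_A-\tfrac12|\alpha|^2\partial_v\bigr)\,,\qquad \alpha_\varphi=-a(1-x^2)/\epsilon\,,
\ee
and $\alpha_x(x)$ is still free. Let $\Theta$ be the expansion of $k$, and let $\eta=w+\kappa\alpha$. As shown in App.~\ref{appA}, Eq.~\eqref{radial0} becomes
\be\label{radial}
\frac{\kappa R^4}{\Sigma}\,\Theta=-\frac12f''+(f\eta_x)'-f\eta_x^2-\frac{\eta_\varphi^2}{f}+8\pi R^2P\,.
\ee

We fix $\alpha_x$ by asking that on the horizon
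\be\label{Z}
\Theta=\frac{2Zr_+}{\Sigma}\qquad\mbox{for some constant }Z\,.
\ee
This can be done in exactly one way. Writing $\eta_x=-\psi'/\psi$ with $\psi>0$ turns \eqref{radial} and \eqref{Z} into
\be
-D^2\psi+\Bigl(K-\frac{\eta_\varphi^2}{R^2f}+8\pi P\Bigr)\psi=Z\,\frac{2\kappa r_+R^2}{\Sigma^2}\,\psi\,.
\ee
This is a self-adjoint eigenvalue problem on the sphere with a smooth potential and a positive weight. Its only positive eigenfunction, up to scale, is the ground state, which is axisymmetric because it is unique. Hence $Z$ is the lowest eigenvalue. We call the resulting geodesics the {\em radial rays}.\footnote{Without twist this is the stability operator of a marginally trapped surface \cite{AMS,Mars}, whose lowest eigenvalue was interpreted as a pressure difference by Jaramillo \cite{Jar}. Integrating the stability condition against a Kerr weight is the idea behind \cite{HAC,JRD}, where the weight comes from extremal Kerr. The twist is what makes our identity sharp away from extremality.}

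\subsection{Horizon equations}

Introduce the one-form
\be
\hat\eta=\frac{-a^2x\,dx+ar_+f\,d\varphi}{\Sigma}\,.
\ee
Expanding the right-hand side, one verifies for arbitrary $f$ and $\eta$ that
\be\label{square}
\Sigma\Bigl[-\frac12f''+(f\eta_x)'-f\eta_x^2-\frac{\eta_\varphi^2}{f}\Bigr]
=\Bigl[-\frac12\Sigma f'+a^2xf+\Sigma f\eta_x\Bigr]'-R^2\Sigma\,|\eta-\hat\eta|^2-2ar_+\eta_\varphi\,.
\ee
By \eqref{gamma} the total derivative integrates to $2R^2$, whatever the shape of the horizon. Multiplying \eqref{radial} by $\Sigma/R^2$ and averaging therefore gives
\be\label{master}
2r_+IZ\kappa=1-2r_+\Omega\av{\eta_\varphi}+\bigl\langle\Sigma\,(8\pi P-|\eta-\hat\eta|^2)\bigr\rangle\,.
\ee
For the metric \eqref{ansatz}, with any $\Delta$, we find in App.~\ref{appA} that
\be\label{GGdata}
Z=1\,,\qquad\eta=\hat\eta\,,\qquad\eta_\varphi=\eta^0_\varphi\equiv\frac{ar_+R^2(1-x^2)}{\Sigma^2}\,.
\ee
An elementary integral gives $4\pi r_+IT_0=1-2r_+\Omega\av{\eta^0_\varphi}$. Subtracting this from \eqref{master}, we obtain the HES $T=T_0+4\sigma$ with the general surface tension
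\be\label{sigma}
\sigma=\frac{\av{\Sigma P}}{2r_+I}-\frac{\av{\Sigma\,|\eta-\hat\eta|^2}}{16\pi r_+I}
-\frac{\Omega\,\av{\eta_\varphi-\eta^0_\varphi}}{8\pi I}-\frac{(Z-1)\,T}{4}\,.
\ee
The functions \eqref{EJ} obey $\delta E=T_0\delta S+\Omega\delta J$ identically. As in \cite{HKM}, inserting the HES then yields
\be
\delta E=T\delta S+\Omega\,\delta J-\sigma\delta A\,,
\ee
now for variations between arbitrary horizons of the kind considered here.

The four terms in \eqref{sigma} come from the matter on the horizon, the distortion of the horizon, the excess frame dragging, and the redshift of the radial rays. For the metric \eqref{ansatz} the last three vanish and $\Sigma^2P$ is constant, so that $\av{\Sigma P}=\Sigma^2PI/R^2$ and we recover \eqref{sigmaold}. In spherical symmetry \eqref{master} becomes Visser's formula $ZT=(1+8\pi R^2P)/(4\pi R)$ \cite{Visser}.

The new terms already matter for the Kerr--Sen black hole \cite{Sen}, whose metric is \eqref{ansatz} with $r^2$ replaced by $r(r+2b)$, $b>0$. If its horizon lies at $r=r_h$, then $r_+^2=r_h(r_h+2b)$, and the calculation of App.~\ref{appA} gives $Z=(r_h+b)/r_+>1$ and $\eta_\varphi=Z\eta^0_\varphi$.

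\section{Horizon energy as an upper bound}\label{sec3}

From \eqref{k} and $a^2(1-x^2)=R^2-\Sigma$ we have $\Omega\av{\eta_\varphi}=2\Omega J_H/R^2-\kappa(I-1)$. Multiplying \eqref{master} by $E$ then gives the Smarr relation
\be\label{smarr}
E-M_H=E\,\bigl\langle\Sigma\,(|\eta-\hat\eta|^2-8\pi P)\bigr\rangle+2TS\,I\,(Z-1)\,.
\ee
Under the weak energy condition only the last term could be negative. Its sign depends on the exterior.

Let the exterior be asymptotically flat, with $\partial_t$ normalized at infinity. Let its space of stationary orbits be $\mathbb R^3$ minus a ball, with asymptotically Cartesian coordinates ${\bf x}$. We say that the radial rays {\em escape without refocusing} if $0<\Theta<\infty$ for all values $\lambda\ge0$ of the affine parameter, and $|{\bf x}|/\lambda\to1$ uniformly as $\lambda\to\infty$. The latter is the rate at which rays of unit energy recede.

\medskip\noindent
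{\em If the weak energy condition holds and the radial rays escape without refocusing, then $Z\ge1$ and $M_H\le E$. Equality holds for every non-extremal Kerr black hole, and it forces $T=T_0$ and the Kerr horizon metric.}
\medskip

To prove this, let ${\cal A}\,dt\,d\varphi\,dx\,d\lambda$ be the spacetime volume element in coordinates carried along the rays. Then $\dot{\cal A}=\Theta{\cal A}$, and ${\cal A}=\epsilon R^2=\Sigma$ at $\lambda=0$. The twist $\varpi$ and shear $\varsigma$ obey
\be
\dot\varpi=-\Theta\varpi\,,\qquad\dot\Theta=-\tfrac12\Theta^2+2\varpi^2-|\varsigma|^2-8\pi T_{\mu\nu}k^\mu k^\nu\,,
\ee
and $\varpi=ax/\Sigma$ at $\lambda=0$ by App.~\ref{appA}. Hence ${\cal W}={\cal A}\,(\frac14\Theta^2+\varpi^2)$ satisfies
\be
\dot{\cal W}=-\tfrac12{\cal A}\,\Theta\,\bigl(|\varsigma|^2+8\pi T_{\mu\nu}k^\mu k^\nu\bigr)\le0\,,\qquad
{\cal W}(0)=\frac{Z^2r_+^2+a^2x^2}{r_+^2+a^2x^2}\,.
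\ee
Since $d\sqrt{\cal A}/d\lambda\le\sqrt{\cal W}$, it follows that $\sqrt{\cal A}\le\sqrt\Sigma+\lambda\sqrt{{\cal W}(0)}$. The volume per unit Killing time swept out up to parameter $\lambda$ is thus at most $\frac{4\pi}3\av{{\cal W}(0)}\lambda^3+O(\lambda^2)$.

On the other hand, the rays deform the horizon sphere into a sphere lying beyond radius $(1-o(1))\lambda$. The winding number about any exterior point within that radius changes from zero to one, so every such point is swept. The volume is therefore at least $\frac{4\pi}3(1-o(1))\lambda^3$.\footnote{This is a twisting version of the Heintze--Karcher volume comparison \cite{HK}. The conclusion $\av{{\cal W}(0)}\ge1$ is an analogue of the Willmore inequality of \cite{AFM}.}
We conclude that $\av{{\cal W}(0)}\ge1$. As $Z>0$, this means $Z\ge1$, and \eqref{smarr} gives $M_H\le E$.

For Kerr, $M_H=E$ is the usual Smarr formula. Conversely, equality requires $Z=1$, $P=0$ and $\eta=\hat\eta$. Then \eqref{radial} reduces to $(\Sigma\partial_x)^2f+4a^2r_+^2f=-4\kappa r_+R^4$. For $a\ne0$ its homogeneous solutions are $(r_+^2-a^2x^2)/\Sigma$ and $x/\Sigma$, and for $a=0$ they are $1$ and $x$. The boundary conditions \eqref{gamma} leave only $f=R^2(1-x^2)/\Sigma$ and $T=T_0$, which completes the proof.

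Because $E=2T_0S+2\Omega J$, the bound can also be written as
\be
\sigma A\le\Omega\,(J-J_H)\,.
\ee
Under these hypotheses a positive surface tension requires $J_H<J$, whatever the matter.

The condition $\Theta>0$ holds for \eqref{ansatz} and survives tidal fields of finite size. To see this, let $C$ be the inverse of the optical matrix $\nabla_Ak_B$ in a parallel frame. It obeys $\dot C=1+C{\cal R}C$, where ${\cal R}$ is the tidal matrix. For \eqref{ansatz} we have ${\cal R}=0$, and the solution $C_0$ has symmetric part $r_++\lambda$ and norm at most $R+\lambda$. Suppose that
\be
\|C-C_0\|_{\lambda=0}<\frac{r_+}4\,,\qquad\int_0^\infty(R+\lambda)\|{\cal R}\|\,d\lambda\le\frac{r_+}{9R}\,.
\ee
As long as $\|C-C_0\|\le\frac12(r_++\lambda)$ we have $\|C\|\le\frac32(R+\lambda)$, and integration gives $\|C-C_0\|<\frac14r_++\frac14(r_++\lambda)$. The inequality therefore persists for all $\lambda$. The symmetric part of $C$ stays positive, and so $\Theta={\rm tr}\,C^{-1}>0$.

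\section{Sign of the surface tension}\label{sec4}

We now drop all assumptions about light rays and restrict the matter instead. Consider circular spacetimes in which the stress tensor is traceless on the meridional planes orthogonal to $\partial_t$ and $\partial_\varphi$. This holds for circular electromagnetic fields, for invariant scalars without a potential (including dilatons and axions), and for neutral or charged dust on circular orbits, in any combination.

The area element $\rho$ of the Killing orbits is then harmonic on the meridional planes. As in the uniqueness theorems \cite{Carter}, the exterior is described by
\be\label{WP}
ds^2=-\frac{\rho^2}{X}dt^2+X(d\varphi-\omega\,dt)^2+e^{2\mu}(d\rho^2+dz^2)\,,\qquad\rho>0\,,
\ee
where $X$, $\omega$, $\mu$ depend on $\rho$ and $z$. The horizon is the segment $\rho=0$, $|z|\le\ell$. We write $\rho=\ell\sqrt{(\xi^2-1)(1-x^2)}$ and $z=\ell\xi x$. Our precise hypotheses are the form \eqref{WP} together with the following.
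\begin{itemize}
\item[i)] The axis and the non-extremal horizon are smooth. In particular, $X/(1-x^2)$ and $(\xi^2-x^2)e^{2\mu}$ are positive and continuous on $\xi\ge1$, $|x|\le1$, while $\omega$ is continuous there with $\omega-\Omega=O(\xi-1)$.
\item[ii)] $X/\rho^2\to1$, $\xi\omega\to0$ and $\mu\to0$, uniformly as $\xi\to\infty$.
\item[iii)] The null energy condition holds. To allow thin discs, the metric functions need only be locally Lipschitz for $\rho>0$, and differential inequalities are understood weakly.
\end{itemize}
On the horizon $e^\mu\sqrt X=1/\kappa$, so the area element is $\ell\,dx\,d\varphi/\kappa$. Thus $x$ is the coordinate used in \eqref{gamma}, $X=R^2f$ there, and
\be\label{pole}
\ell=\kappa R^2=2TS\,,\qquad \frac{X}{1-x^2}=R^2\quad\mbox{at the poles }\xi=1,\ x=\pm1\,.
\ee

\medskip\noindent
{\em Every such black hole obeys $4TS\Omega\le\tau^{-5/2}$. If $\Omega^2A\le2\pi/\tau^2$, it also obeys $\sigma\le0$, and $\sigma=0$ holds only if the exterior is Kerr.}
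\medskip

The proof compares the light cones of \eqref{WP} with those of a family of Kerr metrics.

\subsection{Distance between light cones}

The vectors $k_\pm=\partial_t+\omega_\pm\partial_\varphi$ are null when
\be
\omega_\pm=\omega\pm h\,,\qquad h=\rho/X\,.
\ee
Let $\nabla$ be the flat derivative on $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$. The Einstein equations give (App.~\ref{appB})
\be\label{cone}
{\cal T}_\pm\equiv\pm\nabla^2\omega_\pm-\frac{|\nabla\omega_\pm|^2}{h}=\frac{8\pi e^{2\mu}}{\rho}\,T_{\mu\nu}k_\pm^\mu k_\pm^\nu\ge0\,.
\ee
Let $\bar\omega_\pm=\bar\omega\pm\bar h$ solve the vacuum equations $\bar{\cal T}_\pm=0$. Where the cones are strictly nested, $\bar\omega_-<\omega_-<\omega_+<\bar\omega_+$, define $\Phi>0$ by either of the equivalent formulae
\be\label{Phi}
\sinh^2\frac\Phi2=\frac{(\bar\omega_+-\omega_+)(\omega_--\bar\omega_-)}{(\omega_+-\omega_-)(\bar\omega_+-\bar\omega_-)}\,,\qquad
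\cosh\Phi=\frac{h^2+\bar h^2-(\omega-\bar\omega)^2}{2h\bar h}\,.
\ee
The key fact is that $\Phi$ is {\em superharmonic}.\footnote{The pairs $(\omega_+,\omega_-)$ are points of two-dimensional de Sitter space, and $\Phi$ is their timelike distance. Our inequality is a Lorentzian counterpart of Mazur's identity \cite{Mazur}, by which the hyperbolic distance between two vacuum Ernst potentials is subharmonic. It needs no twist potential, so the matter may carry angular momentum.}

Indeed, the chain rule, which is valid weakly for Lipschitz functions, gives
\be\label{chain}
\nabla^2\Phi=\frac{\partial\Phi}{\partial\omega_+}{\cal T}_+-\frac{\partial\Phi}{\partial\omega_-}{\cal T}_--{\cal Q}\,.
\ee
Here ${\cal Q}$ is a quadratic form in first derivatives, namely the value that $-\nabla^2\Phi$ takes when ${\cal T}_\pm=0$. The first formula in \eqref{Phi} shows that $\Phi$ decreases with $\omega_+$ and increases with $\omega_-$. The first two terms in \eqref{chain} are therefore non-positive.

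To compute ${\cal Q}$ at a given point, apply one constant increasing M\"obius map $m$ to all four functions. The cross ratio in \eqref{Phi} is unchanged. The vacuum equations are preserved too, since ${\cal T}_\pm\to m'(\omega_\pm){\cal T}_\pm$, as one checks for affine maps and for $u\to-1/u$. The cross ratio is the only invariant of an ordered quadruple, so we may arrange that the four values at our point are $-e^\Phi,-1,1,e^\Phi$.

At that point $\omega=\bar\omega=0$, and the second formula in \eqref{Phi} gives
\be
\nabla^2\Phi=\nabla^2\ln\frac{\bar h}{h}-\frac{|\nabla\omega-\nabla\bar\omega|^2}{h\bar h\sinh\Phi}\,.
\ee
Put $\beta=\nabla\omega/h$ and $\bar\beta=\nabla\bar\omega/\bar h$. The equation ${\cal T}_++{\cal T}_-=0$ reads $\nabla^2\ln h=|\beta|^2$, and likewise $\nabla^2\ln\bar h=|\bar\beta|^2$. Hence
\be
{\cal Q}=|\beta|^2-|\bar\beta|^2+\frac{e^{-\Phi}|\beta|^2+e^{\Phi}|\bar\beta|^2-2\beta\cdot\bar\beta}{\sinh\Phi}
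=\frac{(\cosh\Phi-1)(|\beta|^2+|\bar\beta|^2)+|\beta-\bar\beta|^2}{\sinh\Phi}\ge0\,,
\ee
which proves $\nabla^2\Phi\le0$.

\subsection{Comparison with Kerr}

The Kerr metrics with the given value of $\ell$ are labelled by the ratio $j\in[0,1)$ of rotation parameter to horizon radius. Their mass and rotation parameter are $m_j=\ell(1+j^2)/(1-j^2)$ and $a_j=2\ell j/(1-j^2)$. With $r=m_j+\ell\xi$,
\be\label{Kerr}
X_j=\frac{(1-x^2)\bigl[(r^2+a_j^2)^2-a_j^2\rho^2\bigr]}{r^2+a_j^2x^2}\,,\qquad
\omega_j=\frac{2m_ja_jr}{(r^2+a_j^2)^2-a_j^2\rho^2}\,.
\ee
Their areal radius and angular velocity are
\be\label{s}
R_j=\frac{2\ell\sqrt{1+j^2}}{1-j^2}\,,\qquad\Omega_j=\frac{s(j)}\ell\,,\qquad s(j)=\frac{j(1-j^2)}{2(1+j^2)}\,.
\ee
The derivative $s'$ has the sign of $1-4j^2-j^4$. Thus $s$ increases up to $j_*=\tau^{-3/2}$, where it reaches its maximum $s_*=\frac12\tau^{-5/2}$.

The vacuum equations are invariant under constant rescalings, so we may take
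\be
\bar\omega=\frac{\omega_j}{c}\,,\qquad\bar h=\frac{\rho}{cX_j}\,,\qquad\mbox{with}\quad c\,\Omega=\Omega_j\,.
\ee
The last condition makes $\bar\omega=\omega$ on the horizon. We move $(j,c)$ along a path starting at $(0,0)$, in the manner of the sliding method \cite{BN}.
\begin{itemize}
\item If $\Omega>0$, let $j_1$ be the smallest root of $s(j)=\ell\Omega$ in $(0,1)$, or $j_1=1$ if there is none. The path is $0\le j<j_1$ with $c=s(j)/(\ell\Omega)$.
\item If $\Omega=0$, the path is $0\le c<1$ with $j=j_1=0$.
\end{itemize}
In both cases $0<c<1$ after the starting point.

The cones are strictly nested precisely when $p+q<1$, where
\be
p=\frac h{\bar h}=\frac{cX_j}X\,,\qquad q=\frac{|\omega-\bar\omega|}{\bar h}=\frac{X_j}\rho\,|c\,\omega-\omega_j|\,,\qquad\cosh\Phi=\frac{1+p^2-q^2}{2p}\,.
\ee
By i), ii) and \eqref{Kerr}, $p$ and $q$ extend continuously to the compact set ${\cal D}=\{1\le\xi\le\infty,\ |x|\le1\}$, jointly with the path parameter. Indeed, $q=O(\sqrt{\xi-1})$ at the horizon, $q=O(\sqrt{1-x^2})$ at the axis, and $(p,q)\to(c,0)$ at infinity. Moreover $p>0$ on ${\cal D}$ when $c>0$.

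Call a point of the path {\em good} if $p+q<1$ throughout ${\cal D}$. The starting point is good, since there $p=q=0$. The good points form an open set because ${\cal D}$ is compact.

At a good point with $c>0$, the function $\Phi$ is continuous on $\mathbb R^3$, superharmonic off the $z$-axis, and tends to $\ln(1/c)$ at infinity. A line in $\mathbb R^3$ is a polar set, and closed polar sets are removable for bounded superharmonic functions \cite{AG}. The minimum principle therefore gives $\Phi\ge\ln(1/c)$ everywhere, that is,
\be\label{apriori}
(1-p)^2-q^2\ge\frac{(1-c)^2}{c}\,p\,.
\ee
At a limit of good points with $0<c<1$, both $p+q\le1$ and \eqref{apriori} still hold. The right-hand side of \eqref{apriori} is positive, which excludes $p+q=1$. The good set is thus also closed, and the whole path is good.

Now \eqref{apriori} can be written as $(c-p)(c^{-1}-p)\ge q^2$. Since $p<1<c^{-1}$, it follows that $p\le c$, or $X\ge X_j$. Evaluating at a pole with \eqref{pole}, we find along the whole path that
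\be\label{RRj}
R\ge R_j\,.
\ee

\subsection{Temperature bounds}

If $\ell\Omega>s_*$, the path runs over all $j<1$. This contradicts \eqref{RRj}, because $R_j\to\infty$ as $j\to1$. Hence $2TS\Omega=\ell\Omega\le s_*$, which is \eqref{resB}. The bound is attained by the Kerr black hole with $j=j_*$, for which $J/E^2=\tau^{-1/2}\approx0.786$. This value of the spin was encountered by Davies \cite{Davies} in the specific heat of the vacuum Kerr family.

It follows that $j_1\le j_*$ and $\Omega_{j_1}=\Omega$, and letting $c\to1$ in \eqref{RRj} gives $R\ge R_{j_1}$. For $\Omega=0$ this says $R\ge2\ell=2\kappa R^2$, which is $T\le T_0$. For $0<\Omega R<1$ it says
\be
\frac{a}{\sqrt{r_+^2+a^2}}=\Omega R\ge\Omega_{j_1}R_{j_1}=\frac{j_1}{\sqrt{1+j_1^2}}\,,\qquad\mbox{that is,}\qquad\frac a{r_+}\ge j_1\,.
\ee
The condition $\Omega^2A\le2\pi/\tau^2$ is the same as $a/r_+\le j_*$. Since $s$ is increasing in this range,
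\be\label{final}
2\pi aT=\ell\Omega=s(j_1)\le s(a/r_+)=2\pi aT_0\,.
\ee
This proves \eqref{resC}. The case of equality is treated in App.~\ref{appC}. For faster rotation, \eqref{resB} still gives $8\pi a\sigma\le s_*-s(a/r_+)$.

The limit $c\to1$ has a simple meaning. The functions $\Phi$ converge uniformly to a non-negative superharmonic function $\Phi_1$ that vanishes at infinity. Thus $-\Phi_1$ is the Newtonian potential of a non-negative mass distribution. If $T_1$ and $S_1$ belong to the Kerr black hole $j_1$, then \eqref{pole} gives
\be\label{GHrot}
T=T_1\,e^{-\Phi_1({\rm pole})}\,,\qquad S=S_1\,e^{\Phi_1({\rm pole})}\,,\qquad\Omega=\Omega_{j_1}\,.
\ee
For static metrics the field equation is linear and these are the relations of Geroch and Hartle \cite{GH}. They survive in the nonlinear rotating problem, and so does the sign of the potential.

\subsection{Surface tension criticality}

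At fixed $J$ and $\sigma$, the Gibbs free energy $E-TS+\sigma A$ of \cite{HKM} has two branches that meet at a cusp. The cusp lies at $T=T_c(J)+4\sigma$, where $T_c$ is the maximum of $T_0$ at fixed $J$. With $j=a/r_+$,
\be
(2\pi T_0)^2J=s(j)^2\,\frac{1+j^2}{2j}\,,
\ee
and on $0<j\le1$ this is largest at $j_c^2=2/\sqrt3-1$. Since $j_c<j_*$, the cusp and the entire branch of large black holes $j\le j_c$ lie within the range of \eqref{resC}. For $\sigma>0$ neither is realized by the matter considered in this section.

In fact no such black hole with $0<a\le r_+$ is hotter than the vacuum cusp,
\be
T\le T_c(J)\,.
\ee
For $j\le j_*$ this follows from $T\le T_0$. For $j_*<j\le1$, Eq.~\eqref{resB} gives $(2\pi T)^2J\le s_*^2(1+j^2)/(2j)$. The right-hand side decreases with $j$, so it is at most its value at $j_*$, which is below $(2\pi T_c)^2J$.

\section{Summary}\label{sec5}

We have freed the horizon equations of \cite{HKM} from their metric ansatz. The radial direction is replaced by a twisting family of light rays, fixed uniquely by an eigenvalue problem on the horizon. The surface tension then acquires distortion, dragging and redshift terms, all of which vanish for the metric \eqref{ansatz}.

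The Kerr expressions \eqref{EJ}, chosen in \cite{HKM} to complete a first law, turn out to be extremal values. The energy $E$ bounds the Komar mass of the horizon, and $T_0$ bounds its temperature. The second statement, like the bound $4TS|\Omega|\le\tau^{-5/2}$, holds for arbitrarily strong sources with traceless meridional stress.

Three questions remain open. We have not removed the assumption on the radial rays from the bound $M_H\le E$. The argument of Sec.~\ref{sec4} does not cover meridional pressure, and hence says nothing about thick fluid tori or massive scalar hair. Finally, for $a/r_+>\tau^{-3/2}$ it bounds $\sigma$ from above but does not decide its sign.

\appendix

\section{Optical scalars of the radial rays}\label{appA}

The vectors $e_A=\partial_A-\alpha_A\partial_v$ are tangent to the horizon, orthogonal to \eqref{k}, and have inner products $\gamma_{AB}$. At $y=0$ and for indices tangent to the horizon, the metric \eqref{GNC} has $\Gamma_{y\mu\nu}=-\frac12\partial_yg_{\mu\nu}$ and $\Gamma_{v\mu\nu}=0$, while $\Gamma_{C\mu\nu}$ reduces to the Christoffel symbols of $\gamma$. Therefore
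\be
\epsilon^{-1}e_A^\mu e_B^\nu\nabla_\mu k_\nu=D_A\alpha_B+\tfrac12\partial_y\gamma_{AB}-2\alpha_{(A}w_{B)}-\kappa\,\alpha_A\alpha_B\,.
\ee
Taking the trace and using \eqref{radial0}, we get $\kappa\Theta/\epsilon=K+D^A\eta_A-|\eta|^2+8\pi P$, which is \eqref{radial}. The antisymmetric part gives $\varpi=\epsilon\,\alpha_\varphi'/(2R^2)=ax/\Sigma$.

The same Christoffel symbols give $\nabla_{e_A}\chi=-\eta_A\chi$, and hence
\be\label{etainv}
\eta_A=\frac1{2\epsilon}\,d\chi^\flat(k,e_A)\,.
\ee
In ingoing coordinates the metric \eqref{ansatz} is
\be
ds^2=-\frac\Delta\Sigma\,{\bf k}^2+2\,{\bf k}\,dr+\frac{\Sigma\,dx^2}{1-x^2}+\frac{1-x^2}\Sigma\,{\bf m}^2\,,
\ee
with ${\bf k}=dt-a(1-x^2)d\varphi$ and ${\bf m}=a\,dt-(r^2+a^2)d\varphi$. The geodesic field $k=\partial_r$ obeys \eqref{rays} and has $\Theta=\partial_r\ln\Sigma=2r/\Sigma$. By uniqueness it generates the radial rays, and $Z=1$.

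On the horizon we have ${\bf k}(e_A)=0$, ${\bf m}(\chi)=0$, $\partial_r[{\bf m}(\chi)]=-2r_+\Omega$ and ${\bf m}(e_\varphi)=-R^2$. Eq.~\eqref{etainv} then yields $\eta_x=-\epsilon'/(2\epsilon)=-a^2x/\Sigma$ and $\eta_\varphi=\eta_\varphi^0$. Since $f=R^2(1-x^2)/\Sigma$, this is \eqref{GGdata}.

\section{Field equations for the light cones}\label{appB}

Let ${\cal G}$ be the matrix of inner products of $\partial_t$ and $\partial_\varphi$ in \eqref{WP}. The corresponding block of the Ricci tensor is the familiar sigma model expression
\be\label{sigmamodel}
{\rm Ric}=-\tfrac12e^{-2\mu}\bigl(\nabla^2{\cal G}-\nabla{\cal G}\cdot{\cal G}^{-1}\nabla{\cal G}\bigr)\,.
\ee
For constant $u$, the squared norm of $\partial_t+u\partial_\varphi$ is $X(u-\omega_+)(u-\omega_-)$. Take components in the constant basis that equals $k_\pm$ at a given point. At that point ${\cal G}_{++}={\cal G}_{--}=0$ and
\begin{align}
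{\cal G}_{+-}&=-2Xh^2\,,&\nabla{\cal G}_{+-}&=-2h\nabla(Xh)\,,\nonumber\\
\nabla{\cal G}_{++}&=-2Xh\nabla\omega_+\,,&\nabla^2{\cal G}_{++}&=-2Xh\nabla^2\omega_+-2\nabla\omega_+\cdot(2h\nabla X-X\nabla\omega_-)\,.
\end{align}
The $++$ component of the bracket in \eqref{sigmamodel} is therefore
\be
\nabla^2{\cal G}_{++}-\frac{2\nabla{\cal G}_{++}\cdot\nabla{\cal G}_{+-}}{{\cal G}_{+-}}=-2Xh\nabla^2\omega_++2X|\nabla\omega_+|^2=-2\rho\,{\cal T}_+\,.
\ee
This gives \eqref{cone} for the upper sign. The lower sign follows from $\varphi\to-\varphi$.

\section{Vanishing surface tension implies Kerr}\label{appC}

Suppose that $\sigma=0$ and $a/r_+\le j_*$ in the setting of Sec.~\ref{sec4}. Then $R=R_{j_1}$, by \eqref{final} if $\Omega>0$ and directly if $\Omega=0$. By \eqref{GHrot}, the non-negative superharmonic function $\Phi_1$ vanishes at a pole, and hence everywhere.

Let bars refer to the Kerr metric $j_1$. The functions $\psi_\pm=\pm(\bar\omega_\pm-\omega_\pm)$ are non-negative, so $h\le\bar h$, and their product vanishes by \eqref{Phi}. From \eqref{cone},
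\be\label{strong}
\nabla^2\psi_\pm\mp\frac{\nabla(\bar\omega_\pm+\omega_\pm)}{h}\cdot\nabla\psi_\pm\le-|\nabla\bar\omega_\pm|^2\Bigl(\frac1h-\frac1{\bar h}\Bigr)\le0\,.
\ee
The coefficients are locally bounded for $\rho>0$. One of $\psi_\pm$ has a zero there, and so vanishes identically by the strong maximum principle for weak supersolutions \cite{GT}. Then \eqref{strong} forces $h=\bar h$ wherever $\nabla\bar\omega_\pm\ne0$. That set is dense, since $\bar\omega_\pm$ is analytic and non-constant. Thus both $\psi_\pm$ vanish, and $X$ and $\omega$ are those of Kerr.

It remains to show that $\nu=\mu-\bar\mu$ vanishes. The block \eqref{sigmamodel} is now zero, and the mixed Ricci components vanish by circularity. The null energy condition therefore makes the meridional block non-negative. Subtracting the trace of that block for Kerr, we have
\be
0\le R_{\rho\rho}+R_{zz}=-2(\partial_\rho^2+\partial_z^2)\,\nu\,.
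\ee
By i), $\nu$ is continuous on the closed half-plane. It vanishes on the axis, where $e^{2\mu}=\lim X/\rho^2$, on the horizon, where $e^{-\mu}=\kappa\sqrt X$, and at infinity. Hence $\nu\ge0$. If $\nu$ were not identically zero, Hopf's boundary lemma \cite{GT} would give $\partial_\rho\nu>0$ on the axis, whereas smoothness requires $\nu=O(\rho^2)$. So $\nu=0$ and the exterior is Kerr.

\end{document}
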